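\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\rset}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\PE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\un}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\texttt{#1}\ }
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{algo}{Algorithm}[section]
\numberwithin{equation}{section}
\begin{document}

\title[A phase transition for Adaptive Metropolis]{A phase transition for the Adaptive Metropolis algorithm with heavy-tailed targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
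\subjclass[2020]{60J22, 65C05, 60F15}
\keywords{Adaptive Markov chain Monte Carlo, heavy tails, law of large numbers, transience.}

\begin{abstract}
We study the Adaptive Metropolis algorithm of Haario, Saksman and Tamminen in its original form, with no upper bound on the adapted covariance, for target densities on $\rset^d$ that decay like $|x|^{-d-\nu}$. We prove that the strong law of large numbers holds if and only if $\nu>2d/(d+4)$. Above this threshold we find the growth exponent of the adapted covariance. Strictly below it, the chain escapes to infinity almost surely, faster than any power of time. As an example, the algorithm is valid for the multivariate Cauchy distribution when $d\le3$, invalid when $d\ge4$, and transient when $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the validity of the Adaptive Metropolis (AM) algorithm of \cite{HST} for heavy-tailed targets. AM is a Random Walk Metropolis (RWM) sampler with a Gaussian proposal. At each iteration, the proposal covariance is proportional to the empirical covariance of the whole past, plus a small multiple of the identity. It is the prototype of adaptive Markov chain Monte Carlo (MCMC) and is widely used.

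The general theory of adaptive MCMC asks the kernels to be ergodic uniformly in the adapted parameter \cite{AM,RR}. Atchad\'e and Fort \cite{AF} showed that a uniform subgeometric rate is enough. They applied this to AM with sub-exponential targets, after modifying the algorithm so that the parameter stays in a compact set, and they raised the question of what happens without such uniformity. The unmodified algorithm is known to be valid for targets with bounded support \cite{HST}, and for targets with super-exponential tails and regular contours \cite{SV}. For heavy tails the question has remained open. Simulations of a variant of AM on a bivariate Cauchy target show a covariance that grows without bound, and suggest that this may affect the estimates \cite{V12}.

We answer the question for targets whose density decays like $|x|^{-d-\nu}$, $\nu>0$. The class contains all multivariate Student distributions and their finite mixtures. The answer depends on the position of $\nu$ relative to
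\[
\nu_\star=\frac{2d}{d+4}.
\]
We first show that the strong law of large numbers holds when $\nu>\nu_\star$. Since $\nu_\star<2$, this range includes targets of infinite variance. For these, every eigenvalue of the proposal covariance grows like $n^{(2-\nu)/(2\nu)+o(1)}$.

We then show that the strong law fails almost surely when $\nu\le\nu_\star$. When $\nu<\nu_\star$ the chain is transient, so that the weak law and the convergence of the marginals fail as well. To our knowledge this is the first proof that AM can fail. It fails on standard smooth unimodal targets, whatever its tuning constants and its starting point.

The proofs do not rely on containment or on a Poisson equation. Their first ingredient is that the chain, together with its running sums, preserves the product of the target and Lebesgue measure. This turns inequalities for the Dirichlet forms of the non-adaptive kernels into almost sure bounds on the occupation times of the adaptive chain. The second is a Lyapunov argument which shows that a long excursion cannot keep accelerating itself through the covariance.

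Section~\ref{sec:results} contains the results and a discussion of earlier work, and Section~\ref{sec:ex} gives examples. The proofs are in Section~\ref{sec:proofs}, apart from three technical lemmas which are proved in the appendices.

\section{Statement of the results and discussion}\label{sec:results}

\subsection{Notations}
We write $|x|$ for the Euclidean norm and $\jp x=(1+|x|^2)^{1/2}$. Symmetric matrices are ordered as quadratic forms. The target distribution on $\rset^d$ and its density are both denoted by $\pi$. For a positive definite matrix $C$, $q_C$ is the density of $\mathcal N(0,C)$ and $P_C$ is the RWM kernel with increment density $q_C$.

\begin{algo}[\cite{HST}]\label{algo}
Fix $\gamma>0$, $\varepsilon>0$, an integer $n_0\ge2$, a point $X_0=x_0$ and a positive definite matrix $C_0$. Given $X_0,\dots,X_n$:
\begin{enumerate}[1.]
\item Set
\[
\mu_n=\frac1{n+1}\sum_{k=0}^nX_k,\qquad \Gamma_n=\sum_{k=0}^n(X_k-\mu_n)(X_k-\mu_n)^T+n\varepsilon\,\Id .
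\]
Set $C_n=\gamma\Gamma_n/n$ if $n\ge n_0$, and $C_n=C_0$ otherwise.
\item Propose $Y_{n+1}=X_n+C_n^{1/2}\xi_{n+1}$, where $\xi_{n+1}$ is an independent standard Gaussian vector.
\item Set $X_{n+1}=Y_{n+1}$ with probability $1\wedge\pi(Y_{n+1})/\pi(X_n)$, and $X_{n+1}=X_n$ otherwise.
\end{enumerate}
\end{algo}

We denote by $\{\F_n\}$ the filtration of the algorithm and by $\sigma_{1,n}\ge\dots\ge\sigma_{d,n}$ the square roots of the eigenvalues of $C_n$. Our only assumption is the following.

\begin{list}{}{}
\item[\textbf{A1}] The density $\pi$ is positive and twice continuously differentiable on $\rset^d$, and
\begin{enumerate}[(i)]
\item there exist $\nu>0$ and a continuous positive function $H$ on the unit sphere such that $|x|^{d+\nu}\pi(x)-H(x/|x|)\to0$ as $|x|\to\infty$;
\item $|x|\,|\nabla\log\pi(x)|+|x|^2\,|\nabla^2\log\pi(x)|$ is bounded.
\end{enumerate}
\end{list}

Set
\[
\beta=\frac{(2-\nu)_+}{4\nu},\qquad\text{so that}\qquad \nu>\nu_\star\iff\beta d<1 .
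\]

\subsection{Strong law of large numbers}

\begin{theo}\label{th:lln}
Assume A1 and $\nu>\nu_\star$.
\begin{enumerate}[(i)]
\item If $f$ is measurable and $\sup_x|f(x)|/\jp x^a<\infty$ for some $a<\nu\wedge2$, then
\[
\lim_n n^{-1}\sum_{k=1}^nf(X_k)=\pi(f)\qquad\text{a.s.}
\]
\item For $1\le i\le d$, $\ \lim_n\log\sigma_{i,n}/\log n=\beta$ a.s.
\item $\lim_n n^{-1}\sum_{k=1}^n\sup_A|\PP(X_k\in A)-\pi(A)|=0$.
\end{enumerate}
\end{theo}

\subsection{Failure of the strong law and transience}

\begin{theo}\label{th:fail}
Assume A1 and $\nu\le\nu_\star$. For every bounded Borel set $A$,
\[
\liminf_n\, n^{-1}\sum_{k=1}^n\un_A(X_k)=0\qquad\text{a.s.}
\]
\end{theo}

\begin{theo}\label{th:trans}
Assume A1 and $\nu<\nu_\star$. Then
\[
\lim_n\frac{\log|X_n|}{\log n}=+\infty\qquad\text{a.s.}
\]
\end{theo}

\begin{coro}\label{cor}
Under A1, Algorithm~\ref{algo} satisfies the strong law of large numbers for every bounded measurable function if and only if $\nu>2d/(d+4)$.
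\end{coro}

\subsection{Discussion}

\subsubsection{Non-adaptive case}
For fixed $C$, the kernel $P_C$ is positive Harris recurrent and satisfies the strong law for every $\nu>0$ \cite{Tierney}. The threshold is therefore an effect of the adaptation. Theorem~\ref{th:trans} shows that the restriction of the parameter to a compact set, imposed in \cite{AF} and elsewhere, cannot be dropped in general. Theorem~\ref{th:lln} shows that AM can be valid even though its parameter leaves every compact set.

\subsubsection{On the value of the threshold}
The following heuristic is not used in the proofs. Suppose that $C_n\approx\sigma^2\Id$. An excursion to a distance $R\gg\sigma$ lasts about $(R/\sigma)^2$ steps and adds about $R^4/(n\sigma^2)$ to the covariance. It thus changes the covariance appreciably when $R\approx\sigma n^{1/4}$, and it then lasts $n^{1/2}$ steps. In $n$ steps one expects about $n^{1/2}R^{-\nu}$ such excursions, so they inflate $\sigma$ until $\sigma\approx n^\beta$. On the other hand, a proposal of scale $\sigma$ hits the center of the target once every $\sigma^d$ steps. The chain can keep returning to the center only if $n^{\beta d}\ll n$.

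\subsubsection{Comparison with the literature}
The closest result is \cite{SV}. It treats the unconstrained algorithm by showing that the constants in a geometric drift condition deteriorate slowly, and it requires super-exponential tails. The papers \cite{FMP,BRR,Craiu} give further conditions for the convergence of adaptive samplers. They rest on drift conditions with controlled constants, or on restrictions of the adaptation. The recent preprint \cite{Chotard} works under a bound in probability. The paper \cite{V11} concerns the removal of the lower bound $\varepsilon\,\Id$, which we keep. For subgeometric kernels, \cite{BR} gives upper and lower bounds on rates of convergence under drift conditions that are uniform in the parameter. See \cite{LV} for a recent account of the theory. Examples in which adaptation destroys ergodicity are known \cite{RR,BRR}, but they use other adaptation rules.

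Two questions are not settled here. For $\nu>\nu_\star$, we prove convergence of the marginals only in the Ces\`aro sense. For $\nu=\nu_\star$, we do not decide whether the chain is transient.

\subsubsection{Comments on the methods of proof}
The main tool is Proposition~\ref{prop:occ}. If a weight is dominated by the Dirichlet form of the current kernel, then its sum along the trajectory is at most logarithmic in $n+\sum_{k\le n}|X_k|^2$. We may add to the Dirichlet form a quadratic killing term, whose sum along the trajectory is controlled by $\log\det\Gamma_n$. This term carries the effect of the adaptation and produces the time scale $n^{1/2}$ of the heuristic.

Several ingredients are classical. Bounding a Feynman--Kac semigroup by a Dirichlet form is standard for Markov processes \cite[Appendix 1]{KL}. Product invariant measures for a process coupled with finitely many of its additive functionals appear in the study of self-repelling diffusions \cite{BG}. The determinant bound \eqref{eq:logdet} is familiar from stochastic regression \cite{LW}. Positivity of the Gaussian RWM kernel is proved in \cite{Bax}, and functional inequalities for non-adaptive RWM with heavy tails are developed in \cite{ALPW}.

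\section{Examples}\label{sec:ex}

\subsection{Student distributions}
Let $\pi(x)\propto\{1+(x-m)^T\Sigma^{-1}(x-m)/\nu\}^{-(d+\nu)/2}$. Then A1 holds, with $H(e)\propto(e^T\Sigma^{-1}e)^{-(d+\nu)/2}$. AM is valid in every dimension when $\nu\ge2$. When $\nu<2$, it is valid exactly when $d<4\nu/(2-\nu)$. For the Cauchy distribution ($\nu=1$), it is valid for $d\le3$ with $\sigma_{i,n}=n^{1/4+o(1)}$, it fails for $d=4$, and it is transient for $d\ge5$.

Such targets occur as posteriors. In a Gaussian linear model with $d$ coefficients, $d+\nu$ observations and the usual noninformative prior, the posterior of the coefficients is a Student distribution with $\nu$ degrees of freedom.

\subsection{Mixtures}
Condition A1(ii) is equivalent to $|\nabla^j\pi(x)|\le c|x|^{-j}\pi(x)$ for $j=1,2$, which is preserved under sums. Hence every finite mixture of Student distributions satisfies A1, with $\nu$ the smallest number of degrees of freedom. The threshold does not depend on the number or the position of the modes.

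\section{Proofs of the results of Section~\ref{sec:results}}\label{sec:proofs}

Assumption A1 is in force throughout. The letter $c$ denotes a finite deterministic constant that may change from line to line. It may depend on $\pi$, on the inputs of the algorithm and on exponents that have been fixed. In almost sure statements, the constants in $O(\cdot)$ and $o(\cdot)$ may be random. Sums over time start at $n_0$ unless otherwise indicated. We write $\|g\|$ for the norm of $L^2(\pi)$.

By A1(i), $\pi(x)\asymp\jp x^{-d-\nu}$. Let $\ell=\log\pi$. For unit vectors $e$, the functions $t\mapsto\ell(\mathrm e^te)+(d+\nu)t$ converge uniformly in $e$ as $t\to\infty$, and their second derivatives are bounded. Their first derivatives therefore tend to zero uniformly, that is,
\begin{equation}\label{eq:virial}
x^T\nabla\ell(x)\to-(d+\nu)\qquad\text{as }|x|\to\infty .
\end{equation}

Define
\begin{gather*}
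M_n=n+\sum_{k=0}^n|X_k|^2,\qquad s_n=(M_n/n)^{1/2},\qquad L_n=\log M_n,\\
\Delta_n=(\det C_n)^{1/2},\qquad \bar X_n=X_n-\mu_n .
\end{gather*}
The sequence $L_n$ is increasing and $L_n\ge\log n$. For $n\ge n_0$,
\begin{equation}\label{eq:basic}
(\gamma\varepsilon)^{1/2}\le\sigma_{d,n}\le\sigma_{1,n}\le cs_n,\qquad|\mu_n|\le s_n,
\end{equation}
and
\begin{equation}\label{eq:incr}
\Gamma_n-\Gamma_{n-1}=\varepsilon\,\Id+\tfrac{n+1}n\bar X_n\bar X_n^T\ge\bar X_n\bar X_n^T .
\end{equation}
By \eqref{eq:incr} and the concavity of $\log\det$,
\begin{equation}\label{eq:logdet}
\sum_{k\le n}\bar X_k^T\Gamma_k^{-1}\bar X_k\le\log\det\Gamma_n+O(1)\le dL_n+O(1).
\end{equation}

\subsection{Preliminary results}
Section~\ref{sec:occ} proves the occupation inequality, and Section~\ref{sec:cubes} proves the functional inequalities to which it is applied. Section~\ref{sec:run} controls the long excursions. As a first consequence, Section~\ref{sec:iso} shows that $C_n$ stays nearly isotropic.

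\subsubsection{An occupation inequality}\label{sec:occ}
Let $\varphi(x)=(x,xx^T)$, regarded as a vector of $\rset^D$ with $D=d(d+3)/2$, and let $S_n=\sum_{k=0}^n\varphi(X_k)$. Then $(X_n,S_n)$ is a non-homogeneous Markov chain.

A \emph{configuration} is a pair $(n,S)$, with $n\ge n_0$ and $S=(S',S'')\in\rset^D$, such that $S''\ge S'S'^T/(n+1)$. It determines
\[
\mu=\frac{S'}{n+1},\qquad\Gamma=S''-\frac{S'S'^T}{n+1}+n\varepsilon\,\Id,\qquad M=n+\tr S'',
\]
and then $C,\sigma_i,\Delta,s$ by the formulas above. These satisfy \eqref{eq:basic}. To a configuration we attach the Dirichlet form of $P_C$,
\[
\E(g)=\frac12\iint\{g(x)-g(y)\}^2\,\{\pi(x)\wedge\pi(y)\}\,q_C(x-y)\,dx\,dy,
\]
and the killed form
\[
\G(g)=\E(g)+\int\chi g^2\,d\pi,\qquad\chi(x)=\frac{1+(x-\mu)^TC^{-1}(x-\mu)}n .
\]
Note that $\|g\|^2\le n\G(g)$.

A bounded measurable function $W(n,S,x)$ is called \emph{$K$-admissible} if
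\[
\int W(n,S,x)\,g(x)^2\,\pi(dx)\le K\,\G(g)
\]
for all $g\in L^2(\pi)$ and all configurations with $n$ large enough. It is \emph{admissible} if this holds for some $K>0$. We write $W_k=W(k,S_k,X_k)$.

\begin{lemma}\label{lem:ac}
Almost surely, infinitely many proposals are accepted. For every $\delta>0$ and all $m$ large enough, there is an event $\Omega_0\in\F_m$ with $\PP(\Omega_0)\ge1-\delta$ such that the measure $\PP(\Omega_0\cap\{(X_m,S_m)\in\cdot\})$ has a bounded density with respect to $\pi\otimes\Leb$.
\end{lemma}

The proof is in Appendix~\ref{app:ac}.

\begin{prop}\label{prop:occ}
Let $c_0=2D+5+d/\gamma$. If $W$ is $K$-admissible, then almost surely
\[
\sum_{k\le n}W_k\le c_0KL_n+O(1).
\]
\end{prop}

\begin{proof}
The operator $P_C$ is a self-adjoint contraction of $L^2(\pi)$. It is also positive. Indeed, its rejection part is the multiplication by a nonnegative function, and the quadratic form of its remaining part is
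\[
\int_0^\infty\!\!\iint(g\un_{\{\pi>t\}})(x)\,(g\un_{\{\pi>t\}})(y)\,q_C(x-y)\,dx\,dy\,dt\ge0 .
\]
Hence $P_C^2\le P_C$, that is, $\|P_Cg\|^2\le\|g\|^2-\E(g)$.

Set $V=(W/K-\chi)/2$, which is bounded from above. For $f\in L^2(\pi)$ and $g=\mathrm e^Vf$, admissibility gives $\int2Vg^2d\pi\le\E(g)$. Therefore
\begin{equation}\label{eq:contr}
\|P_C(\mathrm e^Vf)\|^2\le\int(1-2V)g^2\,d\pi\le\int\mathrm e^{-2V}g^2\,d\pi=\|f\|^2 .
\end{equation}
If $(n,S)$ is not a configuration, put $C=\Id$ and $V=0$, so that \eqref{eq:contr} still holds.

Take $m$ large and $\Omega_0$ as in Lemma~\ref{lem:ac}. For $n\ge m$, consider the measure
\[
A\mapsto\PE\Big[\un_{\Omega_0}\exp\Big(\sum_{k=m}^{n-1}V_k\Big)\un_A(X_n,S_n)\Big].
\]
For $n=m$ it has a density $f_m\in L^2(\pi\otimes\Leb)$. The transition sends $(x,S)$ to $(y,S+\varphi(y))$ with $y\sim P_C(x,\cdot)$, and $C$ depends only on $(n,S)$. The kernel $P_C$ is reversible and the map $(y,S)\mapsto(y,S+\varphi(y))$ preserves $\pi\otimes\Leb$. By induction, the measure above thus has a density $f_n$, with
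\[
f_{n+1}(y,S+\varphi(y))=P_C\big(\mathrm e^{V(n,S,\cdot)}f_n(\cdot,S)\big)(y).
\]
Integrating \eqref{eq:contr} over $S$ shows that the norm of $f_n$ in $L^2(\pi\otimes\Leb)$ is non-increasing. Since $(1+|S|)^{-D}$ belongs to this space, the Cauchy--Schwarz inequality gives
\[
\PE\Big[\un_{\Omega_0}\sum_{n>m}n^{-2}(1+|S_n|)^{-D}\exp\Big(\sum_{k=m}^{n-1}V_k\Big)\Big]<\infty .
\]
As $|S_n|\le cM_n$, we obtain $\sum_{k\le n}V_k\le(D+2)L_n+O(1)$ almost surely on $\Omega_0$. By \eqref{eq:logdet}, $\sum_{k\le n}\chi_k\le(1+d/\gamma)L_n+O(1)$. The result follows, since $\PP(\Omega_0)$ is arbitrarily close to one.
\end{proof}

\subsubsection{Functional inequalities}\label{sec:cubes}
Fix a configuration and $g\in L^2(\pi)$, and use coordinates in which $C=\mathrm{diag}(\sigma_1^2,\dots,\sigma_d^2)$. In this section the constants do not depend on the configuration or on $g$. We write $\bar g_B$ for the average of $g$ on a set $B$ with respect to Lebesgue measure.

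\begin{lemma}\label{lem:box}
For a box $B$ with sides of lengths $l_1,\dots,l_d$ parallel to the axes,
\[
\int_B(g-\bar g_B)^2\le c\,\max_i\Big(1\vee\frac{l_i}{\sigma_i}\Big)^2\,\prod_i\Big(1\vee\frac{\sigma_i}{l_i}\Big)\iint_{B\times B}\{g(x)-g(y)\}^2q_C(x-y)\,dx\,dy .
\]
\end{lemma}

The proof is in Appendix~\ref{app:box}. From now on $r,r',R$ range over $\{1,2,4,\dots\}$. Let $Q_r=[-r,r]^d$ and $\alpha(r)=\prod_i(1\wedge r/\sigma_i)$, and define
\begin{gather*}
m_r=r^{-d-\nu}\int_{Q_r}g^2,\qquad v_r=r^{-d-\nu}\int_{Q_r}(g-\bar g_{Q_r})^2,\\
e_r=r^{-d-\nu}\Big[\iint_{Q_r\times Q_r}\{g(x)-g(y)\}^2q_C(x-y)\,dx\,dy+\int_{Q_r}\chi g^2\Big].
\end{gather*}
We have $\pi(x)\wedge\pi(y)\asymp\sum_rr^{-d-\nu}\un_{Q_r}(x)\un_{Q_r}(y)$. Hence, for every non-decreasing function $\omega\ge0$,
\begin{equation}\label{eq:sum}
\sum_rm_r\asymp\|g\|^2,\qquad\sum_re_r\le c\,\G(g),\qquad\int\omega(\jp x)g^2\,d\pi\le c\sum_r\omega(cr)\,m_r .
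\end{equation}
Up to the factor $2^{d/2}$, $(r^\nu m_r)^{1/2}$ is the root mean square of $g$ on $Q_r$. Comparing the root mean squares on $Q_r$ and on $Q_{2r}$ with $|\bar g_{Q_{2r}}|$ gives
\begin{equation}\label{eq:chain}
\big|((2r)^\nu m_{2r})^{1/2}-(r^\nu m_r)^{1/2}\big|\le c\,((2r)^\nu v_{2r})^{1/2}.
\end{equation}

\begin{lemma}\label{lem:cube}
\begin{enumerate}[(i)]
\item $v_r\le c\,(1\vee r/\sigma_d)^2\alpha(r)^{-1}e_r$.
\item If $N\ge1$ and $r\ge N\sigma_d$, then $m_r\le c\,\{N^2/\alpha(r)+n/N^2\}\,e_r$.
\item $v_r\le c\max\{1/\alpha(r),(n/\alpha(r))^{1/2}\}\,e_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:box} for $Q_r$.

For (ii), cut $Q_r$ into congruent boxes $B$ whose $i$-th side has length between $r\wedge N\sigma_i$ and $2(r\wedge N\sigma_i)$. On each of them, the factor in Lemma~\ref{lem:box} is at most $cN^2/\alpha(r)$. The $d$-th side has length at least $N\sigma_d$, so $\chi\ge N^2/(16n)$ on a subset $B'$ that has at least half the volume of $B$. Bounding $\bar g_B^2$ by an integral over $B'$, we get
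\[
\int_Bg^2\le c\int_B(g-\bar g_B)^2+c\int_{B'}g^2\le c\int_B(g-\bar g_B)^2+\frac{cn}{N^2}\int_B\chi g^2 .
\]
Summing over the boxes gives (ii).

For (iii), take $N=1\vee(n\alpha(r))^{1/4}$. Use (ii) and $v_r\le m_r$ if $r\ge N\sigma_d$, and use (i) otherwise.
\end{proof}

The next lemma bounds the tails in terms of the center. The one after it bounds the center in terms of the tails, where the killing acts.

\begin{lemma}\label{lem:out}
Let $0\le a<\nu$. Let $1\le r_0\le\varsigma\le\rho$ be real numbers with $s\le\varsigma$ and $(\varsigma/r_0)^d\le n$. Then
\begin{equation}\label{eq:hardy}
\int(\jp x\wedge\rho)^ag^2\,d\pi\le c\,r_0^a\|g\|^2+c\,n^{1/2}\big\{\rho^a+r_0^a(\varsigma/r_0)^{d/2}\big\}\,\G(g).
\end{equation}
If $s\le\varsigma$ and $\varsigma^d\le n$, then
\begin{equation}\label{eq:poinc}
\Var_\pi(g)\le c\,n^{1/2}\varsigma^{d/2}\,\G(g).
\end{equation}
\end{lemma}

\begin{proof}
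Take $R\in(r_0/2,r_0]$ and $\nu'\in(a,\nu)$. By \eqref{eq:chain}, $m_{2r}\le2^{-\nu'}m_r+cv_{2r}$. Hence, for $r\ge R$,
\[
m_r\le(R/r)^{\nu'}m_R+c\sum_{R<r'\le r}(r'/r)^{\nu'}v_{r'} .
\]
Since $\sum_{r\ge r'}(r\wedge\rho)^a(r'/r)^{\nu'}\le c(r'\wedge\rho)^a$, it follows that
\begin{equation}\label{eq:h1}
\sum_{r\ge R}(r\wedge\rho)^am_r\le cR^am_R+c\sum_{r>R}(r\wedge\rho)^av_r .
\end{equation}
For $r\ge R$ we have $1/\alpha(r)\le c(1\vee\varsigma/r)^d\le cn$. Lemma~\ref{lem:cube}(iii) then gives $v_r\le cn^{1/2}(1\vee\varsigma/r)^{d/2}e_r$. The quantity $(r\wedge\rho)^a(1\vee\varsigma/r)^{d/2}$ is at most $\rho^a$ for $r\ge\varsigma$. On $[R,\varsigma]$ it is a power of $r$, so it is maximal at an endpoint. Finally, the terms $r\le R$ contribute at most $cr_0^a\|g\|^2$. With \eqref{eq:sum}, this proves \eqref{eq:hardy}.

For \eqref{eq:poinc}, apply \eqref{eq:h1} with $a=0$ and $R=1$ to $g-\bar g_{Q_1}$. This function has the same $v_r$ as $g$, and satisfies $m_1=v_1$. Thus $\Var_\pi(g)\le c\sum_rv_r$, and the bound on $v_r$ above concludes the proof.
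\end{proof}

\begin{lemma}\label{lem:in}
If $N\ge1$ and $r\le N\sigma_d$, then
\[
r^\nu m_r\le c\Big\{\Delta\sum_{r\le r'\le\sigma_d}r'^{\,\nu-d}+\Delta\sigma_d^{\nu-d}N^{2+\nu}+n\sigma_d^\nu N^{\nu-2}\Big\}\,\G(g).
\]
\end{lemma}

\begin{proof}
Take $R\in[N\sigma_d,2N\sigma_d)$. By \eqref{eq:chain},
\[
(r^\nu m_r)^{1/2}\le(R^\nu m_R)^{1/2}+c\sum_{r<r'\le R}(r'^{\,\nu}v_{r'})^{1/2}.
\]
Bound $m_R$ by Lemma~\ref{lem:cube}(ii) and $v_{r'}$ by Lemma~\ref{lem:cube}(i), using $1/\alpha(r')\le\Delta/(r'\wedge\sigma_d)^d$. The Cauchy--Schwarz inequality and \eqref{eq:sum} show that $r^\nu m_r$ is at most $c\,\G(g)$ times
\[
R^\nu\Big(\frac{N^2\Delta}{\sigma_d^d}+\frac n{N^2}\Big)+\Delta\sum_{r<r'\le\sigma_d}r'^{\,\nu-d}+\frac\Delta{\sigma_d^{d+2}}\sum_{\sigma_d<r'\le R}r'^{\,2+\nu}.
\]
The last sum is at most $c(N\sigma_d)^{2+\nu}$.
\end{proof}

\subsubsection{Control of the long excursions}\label{sec:run}
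The bound of Proposition~\ref{prop:occ} involves $L_n$, and $L_n$ grows during long excursions. The next result shows that this growth is negligible compared with $L_n$ itself.

\begin{prop}\label{prop:run}
Let $0<\eta<1/4$, and let $\{F_n\}$ be a non-decreasing adapted sequence with $0\le F_n\le cn^2M_n$. Set
\[
\bar M_n=M_n+F_n,\qquad\bar s_n=(\bar M_n/n)^{1/2},\qquad\rho_n=\bar s_nn^{1/4-\eta},
\]
and
\begin{equation}\label{eq:W}
W_n=n^{-1/2}(1\wedge|X_n|/\rho_n)^2 .
\end{equation}
If $\sum_{k\le n}W_k=O(L_n)$ a.s., then $L_n\le\log(n+F_n)+o(L_n)$ a.s.
\end{prop}

\begin{proof}
Let $\zeta=\limsup_nL_n^{-1}\sum_{k\le n}W_k$. The main task is to prove that
\begin{equation}\label{eq:goal}
\sum_{k\le n}|X_k|^2/\bar M_k=o(L_n)\qquad\text{a.s.}
\end{equation}

\step{Choice of the Lyapunov function.}
Fix $\delta\in(0,1)$. Since $1/u$ is not integrable at $0$, there exist $\delta_1>0$ and a smooth convex function $h$ on $\rset$ such that
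\[
h=0\ \text{ on }(-\infty,2\delta_1],\qquad h'=1\ \text{ on }[\delta,\infty),\qquad uh''(u)\le\delta^2 .
\]
Put $K=\delta^{-6}\delta_1^{-1}$ and
\begin{gather*}
t_k=\exp\big(K\lfloor K^{-1}\log\bar M_k\rfloor\big),\qquad B_k=(\Gamma_k+t_k\Id)^{-1},\\
u_k=k^{1/2}X_k^TB_kX_k,\qquad\tilde u_{k+1}=k^{1/2}X_{k+1}^TB_kX_{k+1}.
\end{gather*}
In this proof $c$ does not depend on $\delta$. We assume throughout that $k$ exceeds a deterministic index, which may depend on $\delta$. We write $\epsilon_k$ for deterministic sequences that tend to zero and may also depend on $\delta$. By \eqref{eq:basic},
\begin{equation}\label{eq:B}
(c\bar M_k)^{-1}\Id\le B_k\le t_k^{-1}\Id\le\mathrm e^K\bar M_k^{-1}\Id,\qquad\mu_k^TB_k\mu_k\le\mathrm e^K/k .
\end{equation}
In particular $u_k\le\mathrm e^Kk^{-2\eta}|X_k|^2/\rho_k^2$. Hence
\begin{equation}\label{eq:outer}
u_k\ge\delta_1\quad\Longrightarrow\quad|X_k|\ge\rho_k\ \text{ and }\ W_k=k^{-1/2},
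\end{equation}
and $k^{-1/2}u_k\un_{\{u_k<\delta\}}\le\delta W_k$. Setting $A_n=\sum_{k\le n}k^{-1/2}h'(u_k)u_k^2$, we obtain
\begin{equation}\label{eq:red}
c^{-1}\sum_{k\le n}\frac{|X_k|^2}{\bar M_k}\le\sum_{k\le n}k^{-1/2}u_k\le\delta\sum_{k\le n}W_k+\delta^{-1}A_n+O(1).
\end{equation}
It is therefore enough for \eqref{eq:goal} to show that
\begin{equation}\label{eq:An}
A_n\le c\delta^2(1+\zeta)L_n+o(L_n).
\end{equation}

\step{Effect of the adaptation step.}
For positive definite matrices $T\le T'$, we have $T^{-1}-T'^{-1}\ge T'^{-1}(T'-T)T'^{-1}$. By \eqref{eq:incr} and the monotonicity of $t_k$,
\begin{equation}\label{eq:Bdec}
B_{k-1}-B_k\ge B_k\bar X_k\bar X_k^TB_k .
\end{equation}
Suppose that $u_k\ge\delta_1$. By \eqref{eq:B}, $X_k^TB_k\bar X_k\ge\frac12X_k^TB_kX_k=u_k/(2k^{1/2})$. So \eqref{eq:Bdec} gives
\[
\tilde u_k\ge\Big(1-\frac1k\Big)\Big(u_k+\frac{u_k^2}{4k^{1/2}}\Big)\ge u_k+\frac{u_k^2}{8k^{1/2}} .
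\]
By convexity,
\begin{equation}\label{eq:adapt}
h(u_k)+\tfrac18k^{-1/2}h'(u_k)u_k^2\le h(\tilde u_k).
\end{equation}
This also holds when $u_k<\delta_1$, since the left side then vanishes.

\step{The exceptional times.}
Call $k$ \emph{exceptional} if $u_k\ge\delta_1$ and $t_kX_k^TB_kX_k>\delta^4|X_k|^2$. At such a time, the inequality $(X_k^TB_kX_k)^2\le|X_k|^2|B_kX_k|^2$ gives
\[
t_k|B_kX_k|^2\ge\delta^4X_k^TB_kX_k\ge\delta^4\delta_1k^{-1/2}.
\]
Since $t_k|B_k\mu_k|^2\le\mathrm e^K/k$, we get $t_k|B_k\bar X_k|^2\ge\delta^4\delta_1k^{-1/2}/4$.

On an interval of times where $t_k$ is constant, $\sum_kt_k|B_k\bar X_k|^2\le1+d$. Indeed, the first term is at most $\bar X_k^T\Gamma_k^{-1}\bar X_k\le1$. By \eqref{eq:Bdec}, the other terms are bounded by $t_k(\tr B_{k-1}-\tr B_k)$, which telescopes, and $t_k\tr B_k\le d$. Up to time $n$, the sequence $t_k$ takes at most $3L_n/K+O(1)$ values. By the choice of $K$,
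\begin{equation}\label{eq:exc}
\sum_{k\le n}k^{-1/2}\un_{\{k\text{ exceptional}\}}\le c\delta^2L_n+O(1).
\end{equation}

\step{Effect of the Metropolis step.}
We condition on $\F_k$, write $\PE_k$ for the conditional expectation and $x=X_k$, and drop the index of $u,B,C,\Gamma,t$. Let $Z=C^{1/2}\xi_{k+1}$. The increment $U=\tilde u_{k+1}-u$ equals $k^{1/2}(2x^TBZ+Z^TBZ)$ if the proposal is accepted, and zero otherwise. Since $C^{1/2}BC^{1/2}\le(\gamma/k)\Id$, we have $Z^TBZ\le\gamma|\xi_{k+1}|^2/k$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:mom}
\PE_k|U|^j\le c\,(k^{-1/2}u+k^{-1})^{j/2},\qquad j=2,3,6.
\end{equation}
If $u<\delta_1$, then $h(\tilde u_{k+1})\le\delta_1^{-5}|U|^6$, and so $\PE_kh(\tilde u_{k+1})=O(k^{-3/2})$.

Now suppose that $u\ge\delta_1$. By A1(ii), for all $z$,
\[
\Big|1\wedge\frac{\pi(x+z)}{\pi(x)}-1+(z^T\nabla\ell(x))_-\Big|\le c\,\frac{|z|^2}{|x|^2},
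\]
where $a_-=\max(-a,0)$. This is Taylor's formula when $|z|\le|x|/2$, and it follows from $|\nabla\ell(x)|\le c/|x|$ otherwise. By the symmetry of $Z$,
\[
-\PE_k\big[2(x^TBZ)(Z^T\nabla\ell(x))_-\big]=x^TBC\nabla\ell(x).
\]
Therefore
\[
\PE_kU\le k^{1/2}\big\{x^TBC\nabla\ell(x)+\tr(BC)+c\,|Bx|\,\sigma_{1,k}^3/|x|^2\big\}.
\]
By \eqref{eq:basic}, \eqref{eq:B} and \eqref{eq:outer}, the last term contributes at most $c\,\mathrm e^Kk^{-1/2}\bar s_k/|x|\le\epsilon_kk^{-1/2}$. For the first two terms, we use
\[
BC=(\gamma/k)(\Id-tB),\qquad|tBx|^2\le t\,x^TBx\le|x|^2 .
\]
Since $|x|\ge\rho_k\ge k^{1/4-\eta}$, \eqref{eq:virial} gives $x^T\nabla\ell(x)+d\le0$. Thus
\begin{align*}
\PE_kU&\le\gamma k^{-1/2}\big\{x^T\nabla\ell(x)+d+c\,(t\,x^TBx)^{1/2}/|x|\big\}+\epsilon_kk^{-1/2}\\
&\le k^{-1/2}\big\{c\delta^2+c\un_{\{k\text{ exceptional}\}}+\epsilon_k\big\}.
\end{align*}
By \eqref{eq:mom}, we also have
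\[
h''(u)\,\PE_kU^2\le c\delta^2k^{-1/2},\qquad\sup|h'''|\;\PE_k|U|^3\le\epsilon_kk^{-1/2}\{1+h'(u)u^2\}.
\]
We now use Taylor's formula, $0\le h'\le1$ and \eqref{eq:outer}. Whatever the value of $u_k$,
\begin{multline}\label{eq:drift}
\PE_kh(\tilde u_{k+1})-h(u_k)\le(c\delta^2+\epsilon_k)W_k+ck^{-1/2}\un_{\{k\text{ exceptional}\}}\\
+\epsilon_kk^{-1/2}h'(u_k)u_k^2+O(k^{-3/2}).
\end{multline}

\step{Proof of \eqref{eq:An}.}
Let $\mathcal M_n=\sum_{k<n}\{h(\tilde u_{k+1})-\PE_kh(\tilde u_{k+1})\}$. This is a locally square integrable martingale. As $h$ is $1$-Lipschitz, \eqref{eq:mom} and \eqref{eq:red} show that its predictable variation is $O(L_n+A_n)$. Such a martingale converges when its predictable variation is bounded, and is negligible with respect to it otherwise \cite[Sections 12.13--12.14]{W}. Hence $\mathcal M_n=o(L_n+A_n)$ a.s. Summing \eqref{eq:adapt} and \eqref{eq:drift} over $k$, and using \eqref{eq:exc} and $h\ge0$, we get
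\[
A_n/8\le c\delta^2(1+\zeta)L_n+o(L_n+A_n).
\]
This proves \eqref{eq:An}. Letting $\delta\to0$ along a sequence gives \eqref{eq:goal}.

\step{Conclusion.}
Almost surely $|\xi_k|^2=o(k)$. Since $|X_k|\le|X_{k-1}|+\sigma_{1,k-1}|\xi_k|$, \eqref{eq:basic} shows that $|X_k|^2\le3M_{k-1}$ for all large $k$. For $k\le n$, put $J_k=n+F_n+\sum_{j=0}^k|X_j|^2$, so that $J_k\ge\bar M_k$. Apart from finitely many $k$, which do not depend on $n$, we have $J_k\le4J_{k-1}$ and
\[
\log(J_k/J_{k-1})\le|X_k|^2/J_{k-1}\le4|X_k|^2/\bar M_k .
\]
By \eqref{eq:goal}, $L_n\le\log J_n\le\log(n+F_n)+o(L_n)$.
\end{proof}

\subsubsection{Near isotropy of the covariance}\label{sec:iso}

\begin{prop}\label{prop:iso}
For every $\nu>0$, $\ \log(s_n/\sigma_{d,n})=o(L_n)$ a.s.
\end{prop}

\begin{proof}
Let $0<\eta\le1/(2d+4)$ and $F_n=n^{1+2\eta}\sigma_{d,n}^2$. This sequence is non-decreasing, because $\Gamma_n$ is. For a configuration, define $\bar s$ and $\rho$ as in Proposition~\ref{prop:run}, so that $\bar s\ge s\vee n^\eta\sigma_d$. We claim that the weight \eqref{eq:W} is admissible. Put $\omega(r)=n^{-1/2}(1\wedge r/\rho)^2$. By \eqref{eq:sum}, it suffices to show that $\sum_r\omega(r)m_r\le c\,\G(g)$.

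If $r\le\bar sn^{-\eta}$, then $\omega(r)\le1/n$. These terms contribute at most $c\|g\|^2/n\le c\,\G(g)$.

If $r>\bar sn^{-\eta}$, then $r>\sigma_d$. Lemma~\ref{lem:cube}(ii) with $N=(r/\sigma_d)\wedge n^{1/4}$ gives
\[
m_r\le c\,\{n^{1/2}/\alpha(r)+n\sigma_d^2/r^2\}\,e_r .
\]
Since $\rho\ge n^{1/4}\sigma_d$, we have $\omega(r)\,n\sigma_d^2/r^2\le1$. Moreover, $\omega(r)\,n^{1/2}/\alpha(r)$ is at most $c$ if $r\ge\bar s$, and at most $cn^{-1/2+2\eta+\eta d}\le c$ otherwise. Thus $\omega(r)m_r\le ce_r$, and the claim follows.

Propositions~\ref{prop:occ} and~\ref{prop:run} now give $L_n\le\log(n+n^{1+2\eta}\sigma_{d,n}^2)+o(L_n)$. By \eqref{eq:basic},
\[
-c\le\log(s_n/\sigma_{d,n})\le\eta L_n+o(L_n),
\]
and $\eta$ is arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lln}}
Recall that $\beta<1/d$, and note that $(\nu\wedge2)(\beta+1/4)=1/2$.

\subsubsection{Upper bound on the covariance}
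Let $b\in(\beta,1/d)$. Choose $a<\nu\wedge2$ and $\eta\in(0,1/4)$ such that $a(b+1/4-\eta)\ge1/2$. Take $F_n=n^{1+2b}$ in Proposition~\ref{prop:run}, so that $\bar s\ge s\vee n^b$. Apply \eqref{eq:hardy} with
\[
\varsigma=\bar s,\qquad r_0=\bar sn^{-b},\qquad\rho=\bar sn^{1/4-\eta},
\]
and divide by $n^{1/2}\rho^a$. Since $(r_0/\rho)^a\le n^{-1/2}$, we obtain
\[
\int n^{-1/2}(1\wedge|x|/\rho)^2g^2\,d\pi\le c\,n^{-1}\|g\|^2+c\,\{1+n^{(bd-1)/2}\}\,\G(g)\le c\,\G(g).
\]
So the weight \eqref{eq:W} is admissible. Propositions~\ref{prop:occ} and~\ref{prop:run} give $L_n\le(1+2b)\log n+o(L_n)$. Letting $b\downarrow\beta$, we conclude that almost surely
\begin{equation}\label{eq:upper}
L_n=O(\log n),\qquad\limsup_n\,\log s_n/\log n\le\beta .
\end{equation}

\subsubsection{Bounded functions}
Let $b\in(\beta,1/d)$ and $\kappa=(1-bd)/4$. If $s\le n^b$, then \eqref{eq:poinc} gives $\Var_\pi(g)\le cn^{1-2\kappa}\G(g)$. Let $\{f_n\}$ be measurable functions with $|f_n|\le1$ and $\pi(f_n)=0$. Then
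\[
\Big|\int f_ng^2\,d\pi\Big|=\Big|\int f_n\{g^2-\pi(g)^2\}\,d\pi\Big|\le2\|g\|\Var_\pi(g)^{1/2}\le c\,n^{1-\kappa}\G(g).
\]
The two weights $\pm n^{\kappa-1}f_n(x)\un_{\{s\le n^b\}}$ are thus admissible. By \eqref{eq:upper}, the indicator is eventually equal to one along the chain, and Proposition~\ref{prop:occ} gives $\sum_{k\le n}k^{\kappa-1}f_k(X_k)=O(\log n)$. Summation by parts yields
\begin{equation}\label{eq:rate}
n^{-1}\sum_{k\le n}f_k(X_k)=O(n^{-\kappa}\log n)\qquad\text{a.s.}
\end{equation}
This proves (i) for bounded $f$.

For (iii), take $f_k=\un_{A_k}-\pi(A_k)$, where $A_k$ maximizes $\PP(X_k\in A)-\pi(A)$. The left side of \eqref{eq:rate} is bounded and tends to zero almost surely, so its expectation tends to zero.

\subsubsection{Unbounded functions}
By truncation, (i) follows once we show that $\sum_{k\le n}\jp{X_k}^a=O(n)$ a.s.\ for every $a\in(0,\nu\wedge2)$. Choose $b\in(\beta,1/d)$ with $a(b+1/4)<1/2$, and let $\rho_n=n^{b+1/4}$. When $s\le n^b$, \eqref{eq:hardy} with $r_0=1$ and $\varsigma=n^b$ gives
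\[
\int(\jp x\wedge\rho_n)^ag^2\,d\pi\le c_1\|g\|^2+c\,n^{1-\kappa}\G(g)
\]
for some constants $c_1$ and $\kappa\in(0,1/2)$. The weight $n^{\kappa-1}\{(\jp x\wedge\rho_n)^a-c_1\}\un_{\{s\le n^b\}}$ is therefore admissible. Hence $\sum_{k\le n}k^{\kappa-1}(\jp{X_k}\wedge\rho_k)^a=O(n^\kappa)$, which implies $\sum_{k\le n}(\jp{X_k}\wedge\rho_k)^a=O(n)$.

By \eqref{eq:upper}, $\sum_{k\le n}\jp{X_k}^2\le M_n=O(n^{1+2b})$. Summing over dyadic blocks,
\[
\sum_{k\le n}\jp{X_k}^a\un_{\{\jp{X_k}>\rho_k\}}\le\sum_{k\le n}\rho_k^{a-2}\jp{X_k}^2=O\big(n^{1/2+a(b+1/4)}\big)=o(n).
\]

\subsubsection{Lower bound on the covariance}
By \eqref{eq:basic}, \eqref{eq:upper} and Proposition~\ref{prop:iso}, $\sigma_{i,n}=s_nn^{o(1)}$ for every $i$. Since $s_n\ge1$, this proves (ii) when $\nu\ge2$.

Suppose that $\nu<2$, and let $b\in(0,\beta)$. As $\beta\nu+(2+\nu)/4=1$, there is $\eta>0$ such that $b\nu+(2+\nu)/4+\eta d<1$. Consider a configuration with $s\le n^b\wedge n^\eta\sigma_d$. Then $\Delta\le cn^{bd}$ and $\Delta\sigma_d^{\nu-d}\le cn^{b\nu+\eta d}$. Lemma~\ref{lem:in} with $r=1$ and $N=n^{1/4}$ gives, for $n$ large,
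\[
m_1\le c\,\big\{n^{bd}\log n+n^{b\nu+\eta d+(2+\nu)/4}\big\}\,\G(g)\le c\,n^{1-\kappa}\G(g)
\]
for some $\kappa\in(0,1)$. So $W=n^{\kappa-1}\un_{\{|x|\le1\}}\un_{\{s\le n^b\wedge n^\eta\sigma_d\}}$ is admissible, and $\sum_{k\le n}W_k=O(\log n)$ a.s.

If $n$ is large and $s_n\le n^b/4$, then $s_k\le2^{1/2}s_n\le k^b$ and $s_k\le k^\eta\sigma_{d,k}$ for all $k\in[n/2,n]$. By (i), $\sum_{k\le n}W_k\ge n^\kappa/c$ for such $n$. This can happen only finitely often, which proves (ii). \qed

\subsection{Proof of Theorem~\ref{th:fail}}
We may assume that $A=\{|x|\le r\}$ with $r$ a power of two. Fix $\lambda>0$ and let
\[
E=\Big\{\liminf_n\,n^{-1}\sum_{k=1}^n\un_A(X_k)>\lambda\Big\}.
\]
We have to show that $\PP(E)=0$.

\subsubsection{Frequent visits force a small determinant}
We claim that
\begin{equation}\label{eq:smalldet}
\Delta_k=o(k)\qquad\text{a.s.\ on }E.
\end{equation}

Fix $\delta>0$ and an integer $J>1/\lambda$. Let $E_k$ be the event that $X_j\notin A$ for all $j\in[k,Jk]$. On $E$, only finitely many $E_k$ occur. Suppose that $X_k\notin A$ and $\Delta_k>\delta k$. Since $\Gamma_j$ is non-decreasing, $\Delta_j\ge J^{-d/2}\delta k$ for $j\in[k,Jk]$. Each of the corresponding proposals then falls in $A$ with conditional probability at most $c'/k$, where $c'$ depends on $\delta$, $J$ and $r$. So $\PP(E_k\mid\F_k)\ge(1-c'/k)^{Jk}$, which is bounded away from zero for large $k$.

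Apply L\'evy's zero-one law to the events $\bigcup_{j\ge i}E_j$. Almost surely, if there are infinitely many $k$ with $X_k\notin A$ and $\Delta_k>\delta k$, then infinitely many $E_k$ occur. This proves \eqref{eq:smalldet} along the times at which $X_k\notin A$.

For the other times, let $T_k=\Id+k^{-1}\sum_{j=0}^kX_jX_j^T$. We always have $C_k\le cT_k$. On $E$, for large $k$ and every unit vector $e$, the visits to $A$ give
\[
e^T\Gamma_ke\ge\lambda k\,\{(e^T\mu_k)^2/2-r^2\}.
\]
Together with $\Gamma_k\ge k\varepsilon\,\Id$, this yields $T_k\le c''C_k$, where $c''$ depends on $\lambda$ and $r$. If the chain eventually stays in $A$, then $T_k$ is bounded and \eqref{eq:smalldet} holds. Otherwise, let $j$ be the last time up to $k$ with $X_j\notin A$. Then $j\to\infty$ as $k\to\infty$, and $T_k\le T_j+r^2\Id\le(1+r^2)T_j$. Hence $\Delta_k=O(\Delta_j)=o(k)$.

For $0\le k\le n$, we have $|X_k-x_0|^2\le4\tr\Gamma_n\le cn\Delta_n^2$. So \eqref{eq:smalldet} also gives $L_n\le4\log n+O(1)$ a.s.\ on $E$.

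\subsubsection{A small determinant forbids frequent visits}
Note that $\nu\le\nu_\star<2\wedge d$. Let $K$ be large and set $N=(K\sigma_d^\nu)^{1/(2-\nu)}$. By \eqref{eq:basic}, $N\ge1$ and $N\sigma_d\ge r$ for all configurations. In Lemma~\ref{lem:in}, the first term in braces is at most $c\Delta$ and the third equals $n/K$. The second equals
\[
K^{(2+\nu)/(2-\nu)}\,\Delta\,\sigma_d^{\,4\nu/(2-\nu)-d}.
\]
The exponent of $\sigma_d$ is non-positive precisely because $\nu\le\nu_\star$. Since $A\subset Q_r$, we get
\[
\int_Ag^2\,d\pi\le c_2\,(c_K\Delta+n/K)\,\G(g),
\]
where $c_2$ does not depend on $K$. Thus the weight $(K/n)\un_A(x)\un_{\{\Delta\le n/(Kc_K)\}}$ is $2c_2$-admissible. By \eqref{eq:smalldet} and Proposition~\ref{prop:occ}, almost surely on $E$,
\[
K\sum_{k\le n}k^{-1}\un_A(X_k)\le8c_0c_2\log n+O(1).
\]
On $E$, summation by parts shows that the left side is at least $K\lambda\log n-O(1)$. Taking $K>8c_0c_2/\lambda$ gives $\PP(E)=0$. \qed

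\medskip
Corollary~\ref{cor} follows from Theorems~\ref{th:lln} and~\ref{th:fail}.

\subsection{Proof of Theorem~\ref{th:trans}}
We show that if $L_n$ is of order $\log n$, then the chain must spend more time at large radii than Proposition~\ref{prop:occ} allows. The reason is that the chain drifts outwards when the proposal is much wider than $|x|$. This is expressed by the following lemma, proved in Appendix~\ref{app:super}.

\begin{lemma}\label{lem:super}
Let $\nu<d$ and $0<p<d-\nu$. There exist $R_0<\infty$ and a function $\phi(x)\asymp\jp x^{-p}$ such that $P_C\phi(x)\le\phi(x)$ whenever $\sigma_d\ge R_0\jp x$.
\end{lemma}

\subsubsection{Definition of $p$, $b$, $\eta$ and of the weight}
Fix $p$ and $\phi$ as in Lemma~\ref{lem:super}. The condition $\nu<\nu_\star$ is equivalent to $(d-\nu)/d>(2+\nu)/4$. We can thus choose $b<1/d$, and then $\eta\in(0,b\wedge1/4)$, such that
\begin{equation}\label{eq:param}
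b(d-\nu)\ge(2+\nu)/4+\eta d,\qquad d(d+2)\eta/p<1-bd .
\end{equation}
In particular $bd>1/2$. Call a configuration \emph{round} if $s\le n^\eta\sigma_d$, and call the time $k$ round if $(k,S_k)$ is round. Set
\[
W=\big(\jp x/s\wedge n^{-b}\big)^d\,\un_{\{\text{round}\}} .
\]

We claim that $W/\log n$ is admissible. Consider a round configuration and put $\omega(r)=(r/s\wedge n^{-b})^d$. There are three ranges of $r$.

If $r\le s/n$, then $\omega(r)\le1/n$.

If $r>n^{1/4}\sigma_d$, then $r\ge s$. Lemma~\ref{lem:cube}(ii) gives $m_r\le cn^{1/2}e_r$, so $\omega(r)m_r\le ce_r$.

At most $c\log n$ values of $r$ remain. For each of them, Lemma~\ref{lem:in} with $N=n^{1/4}$ gives
\[
m_r\le c\,\big\{(s/r)^d+(s/r)^\nu n^{\eta d+(2+\nu)/4}\big\}\,\G(g).
\]
Since $\omega(r)\le(r/s)^d$ and $\omega(r)\le(r/s)^\nu n^{-b(d-\nu)}$, \eqref{eq:param} yields $\omega(r)m_r\le c\,\G(g)$.

The claim now follows from \eqref{eq:sum}. By Proposition~\ref{prop:occ},
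\begin{equation}\label{eq:clock}
\sum_{k\le n}W_k=O(L_n\log n)\qquad\text{a.s.}
\end{equation}

\subsubsection{An a priori lower bound on $|X_n|$}
The conditional probability that $|Y_{k+1}|^d\le\Delta_k/k^2$ is at most $c/k^2$. So almost surely $|Y_{k+1}|\ge\sigma_{d,k}k^{-2/d}$ for all large $k$. Given $n$, let $k+1\le n$ be the time of the last acceptance. By Lemma~\ref{lem:ac}, $k\to\infty$ as $n\to\infty$. We have $X_n=Y_{k+1}$ and $s_n^2\le s_k^2+\jp{X_n}^2$. Applying Proposition~\ref{prop:iso} at time $k$, we obtain
\begin{equation}\label{eq:entry}
\log(s_n/\jp{X_n})\le(2/d)\log n+o(L_n)\qquad\text{a.s.}
\end{equation}
Since $2\log s_n=L_n-\log n$, the theorem will follow if we prove that $L_n/\log n\to\infty$ a.s.

\subsubsection{A drift inequality}
Let $Z_k=s_k^p\phi(X_k)\vee k^{bp}$. We show that, when $k$ is large and round,
\begin{equation}\label{eq:Z}
\PE[Z_{k+1}\mid\F_k]\le Z_k+(k+1)^{bp}-k^{bp}+c\,k^{bp+\eta d}\,W_k .
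\end{equation}
If $Z_{k+1}>(k+1)^{bp}$, then $\jp{X_{k+1}}\le cs_{k+1}k^{-b}\le s_{k+1}$. Since $(k+1)s_{k+1}^2=ks_k^2+\jp{X_{k+1}}^2$, this implies $s_{k+1}\le s_k$. So in all cases
\[
Z_{k+1}\le\psi(X_{k+1})+(k+1)^{bp}-k^{bp},\qquad\text{where }\psi=s_k^p\phi\vee k^{bp}.
\]
Put $x=X_k$, $\varrho=s_kk^{-b}$ and $P=P_{C_k}$. The proposal density is at most $c/\Delta_k$.

If $\psi(x)>k^{bp}$, then $\jp x\le c\varrho\le ck^{\eta-b}\sigma_{d,k}$, and Lemma~\ref{lem:super} applies. Since $\psi\le s_k^p\phi+k^{bp}\un_{\{x\}^c}$ with equality at $x$,
\[
P\psi(x)-\psi(x)\le\frac{c\,k^{bp}}{\Delta_k}\int1\wedge\frac{\pi(y)}{\pi(x)}\,dy\le\frac{c\,k^{bp}\jp x^d}{\Delta_k}.
\]

If $\psi(x)=k^{bp}$, then $\jp x\ge\varrho/c$. Since $p<d$,
\[
P\psi(x)-\psi(x)\le\frac c{\Delta_k}\int_{\jp y\le c\varrho}s_k^p\jp y^{-p}\,dy\le\frac{c\,k^{bp}\varrho^d}{\Delta_k}.
\]

In both cases the bound is at most $ck^{bp}(\jp x\wedge\varrho)^d/\Delta_k$. As $\Delta_k\ge s_k^dk^{-\eta d}$, this proves \eqref{eq:Z}.

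\subsubsection{Proof}
Let $n$ be a large power of two and $m=\lceil n^{1/8}\rceil$. Let $\tau$ be the first time $k\ge m$ such that $k$ is not round or $\sum_{j=m}^kW_j>n^\eta$. The error terms in \eqref{eq:Z}, summed over $m\le k<\tau\wedge n$, are at most $cn^{bp+(d+1)\eta}$. Add to $Z_{k\wedge\tau}$ the part of this bound that has not been used by time $k$. This gives a nonnegative supermartingale on $[m,n]$, and the maximal inequality yields
\[
\PP\Big(Z_m\le n^{bp},\ \max_{m\le k\le n}Z_{k\wedge\tau}>n^{bp+(d+2)\eta}\Big)\le c\,n^{-\eta}.
\]
By the Borel--Cantelli lemma, this event occurs almost surely for only finitely many powers of two.

Suppose that $\liminf_nL_n/\log n<\infty$. Since $L_n$ is increasing, $L_n=O(\log n)$ along an infinite sequence of powers of two. Let $n$ be large in this sequence. By Proposition~\ref{prop:iso}, every $k\in[m,n]$ is round. By \eqref{eq:clock},
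\begin{equation}\label{eq:log2}
\sum_{k\le n}W_k=O(\log^2n).
\end{equation}
Thus $\tau>n$. By \eqref{eq:entry}, $s_m/\jp{X_m}\le n^{1/(4d)+o(1)}$. As $b>1/(2d)$, this gives $Z_m\le n^{bp}$.

It follows that $Z_k\le n^{bp+(d+2)\eta}$ for all $k\in[m,n]$. Hence $s_k/\jp{X_k}\le cn^{b+(d+2)\eta/p}$ for these $k$, and
\[
\sum_{n/2\le k\le n}W_k\ge c^{-1}\,n^{1-bd-d(d+2)\eta/p}.
\]
The exponent is positive by \eqref{eq:param}, which contradicts \eqref{eq:log2}. Therefore $L_n/\log n\to\infty$ a.s. \qed

\appendix

\section{Proof of Lemma~\ref{lem:ac}}\label{app:ac}
If the chain stays at a point $x$ from some time on, then $C_n\to\gamma\varepsilon\,\Id$, and the conditional probability of acceptance tends to a positive limit. By the conditional Borel--Cantelli lemma, this event has probability zero. So the event $\Omega_1$ that at least $D+1$ of the first $m$ proposals are accepted has probability at least $1-\delta/2$ when $m$ is large.

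Fix a pattern of acceptances with $J\ge D+1$ accepted values $y_1,\dots,y_J$. Each proposal has a conditional density given the past. Hence, on this pattern, the law of $(y_1,\dots,y_J)$ is absolutely continuous. Moreover,
\[
(X_m,S_m)=\Big(y_J,\ j_0\varphi(x_0)+\sum_{i=1}^Jj_i\varphi(y_i)\Big)
\]
for positive integers $j_i$ that depend only on the pattern.

The directional derivatives of $\varphi$ span $\rset^D$, because a polynomial $v^Ty+y^TTy$ with $T$ symmetric and zero gradient has $v=0$ and $T=0$. We can therefore choose $y_1,\dots,y_D$ so that the differential of the map above is onto. The map is polynomial, so its differential is onto almost everywhere, and it sends absolutely continuous measures to absolutely continuous measures.

Since $\pi>0$, the law of $(X_m,S_m)$ on $\Omega_1$ thus has a density $f$ with respect to $\pi\otimes\Leb$. Take $\Omega_0=\Omega_1\cap\{f(X_m,S_m)\le K\}$ with $K$ large. \qed

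\section{Proof of Lemma~\ref{lem:box}}\label{app:box}
Cut the $i$-th side into $N_i=\lceil l_i/\sigma_i\rceil$ cells of equal length $h_i$, so that $(l_i\wedge\sigma_i)/2\le h_i\le\sigma_i$. Define a Markov kernel $K_i$ on this side as follows. Move to each neighbouring cell with probability $1/4$, stay in the current cell otherwise, and then draw a uniform point of the cell obtained.

This kernel is symmetric. Its nonzero eigenvalues are those of the lazy random walk on a path with $N_i$ vertices, so it is positive with spectral gap at least $1/(cN_i^2)$. Its density is at most $h_i^{-1}\un_{\{|x_i-y_i|\le2h_i\}}$. This is at most $c\,(1\vee\sigma_i/l_i)$ times the $\mathcal N(0,\sigma_i^2)$ density at $x_i-y_i$.

The product kernel $\bigotimes_iK_i$ therefore has spectral gap at least $1/(c\max_iN_i^2)$, and its density is at most $c\prod_i(1\vee\sigma_i/l_i)\,q_C(x-y)$. Its Poincar\'e inequality gives the result. \qed

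\section{Proof of Lemma~\ref{lem:super}}\label{app:super}
Let $\theta=p/(d+\nu)$ and $\Psi(t)=(t^\theta-1)(1\wedge t)$. Extend $H$ to a function on $\rset^d\setminus\{0\}$ that is homogeneous of degree $-(d+\nu)$. Write $x=|x|e$ and change variables by $y=|x|z$. We find that $P_C\pi^\theta(x)-\pi^\theta(x)$ is a positive multiple of
\[
\int\Psi\Big(\frac{\pi(|x|z)}{\pi(x)}\Big)\exp\Big\{-\frac{|x|^2}2(z-e)^TC^{-1}(z-e)\Big\}\,dz .
\]
For $|x|\ge1$, the integrand is bounded in absolute value by $c\,(|z|^{-p}\wedge|z|^{-d-\nu})$, which is integrable.

Along any sequence such that $|x|\to\infty$, $\sigma_d/|x|\to\infty$ and $e\to e_0$, the integral converges to $\int\Psi(H(z)/H(e_0))\,dz$, by A1(i) and dominated convergence. The Lebesgue measure of $\{H\ge t\}$ is proportional to $t^{-d/(d+\nu)}$. So this limit is a positive multiple of
\[
\int_0^1(v^{-p/d}-1)\,dv+\int_1^\infty(v^{-p/d}-1)\,v^{-1-\nu/d}\,dv=\frac p{d-p}-\frac{dp}{\nu(\nu+p)} .
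\]
This number is negative because $p<d-\nu$. By compactness of the sphere, there is $R_0$ such that $P_C\pi^\theta(x)\le\pi^\theta(x)$ whenever $R_0\le|x|\le\sigma_d/R_0$.

Let $\pi_0=\min_{|x|\le R_0}\pi(x)$ and $\phi=(\pi\wedge\pi_0)^\theta$, so that $\phi(x)\asymp\jp x^{-p}$. Suppose that $\sigma_d\ge R_0\jp x$. If $\pi(x)\ge\pi_0$, then $\phi$ is maximal at $x$, and $P_C\phi(x)\le\phi(x)$. Otherwise $|x|>R_0$, and $P_C\phi(x)\le P_C\pi^\theta(x)\le\pi^\theta(x)=\phi(x)$. \qed

\begin{thebibliography}{99}

\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang (2023). Weak Poincar\'e inequalities for Markov chains: theory and applications. arXiv:2312.11689.

\bibitem{AM} C. Andrieu and \'E. Moulines (2006). On the ergodicity properties of some adaptive MCMC algorithms. \emph{Ann. Appl. Probab.} \textbf{16} 1462--1505.

\bibitem{AF} Y. Atchad\'e and G. Fort (2010). Limit theorems for some adaptive MCMC algorithms with subgeometric kernels. \emph{Bernoulli} \textbf{16} 116--154. arXiv:0807.2952.

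\bibitem{BRR} Y. Bai, G. O. Roberts and J. S. Rosenthal (2011). On the containment condition for adaptive Markov chain Monte Carlo algorithms. \emph{Adv. Appl. Stat.} \textbf{21} 1--54.

\bibitem{Bax} P. H. Baxendale (2005). Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.} \textbf{15} 700--738.

\bibitem{BG} M. Bena\"im and C.-E. Gauthier (2017). Self-repelling diffusions on a Riemannian manifold. \emph{Probab. Theory Related Fields} \textbf{169} 63--104.

\bibitem{BR} A. Brown and J. S. Rosenthal (2024). Upper and lower bounds on the subgeometric convergence of adaptive Markov chain Monte Carlo. arXiv:2411.17084.

\bibitem{Chotard} A. Chotard (2026). Ergodicity of an adaptive MCMC sampler under a probability bound. arXiv:2602.06568.

\bibitem{Craiu} R. V. Craiu, L. Gray, K. \L atuszy\'nski, N. Madras, G. O. Roberts and J. S. Rosenthal (2015). Stability of adversarial Markov chains, with an application to adaptive MCMC algorithms. \emph{Ann. Appl. Probab.} \textbf{25} 3592--3623.

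\bibitem{FMP} G. Fort, \'E. Moulines and P. Priouret (2011). Convergence of adaptive and interacting Markov chain Monte Carlo algorithms. \emph{Ann. Statist.} \textbf{39} 3262--3289.

\bibitem{HST} H. Haario, E. Saksman and J. Tamminen (2001). An adaptive Metropolis algorithm. \emph{Bernoulli} \textbf{7} 223--242.

\bibitem{KL} C. Kipnis and C. Landim (1999). \emph{Scaling Limits of Interacting Particle Systems}. Springer, Berlin.

\bibitem{LW} T. L. Lai and C. Z. Wei (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} \textbf{10} 154--166.

\bibitem{LV} P. Laitinen and M. Vihola (2024). An invitation to adaptive Markov chain Monte Carlo convergence theory. arXiv:2408.14903.

\bibitem{RR} G. O. Roberts and J. S. Rosenthal (2007). Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms. \emph{J. Appl. Probab.} \textbf{44} 458--475.

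\bibitem{SV} E. Saksman and M. Vihola (2010). On the ergodicity of the adaptive Metropolis algorithm on unbounded domains. \emph{Ann. Appl. Probab.} \textbf{20} 2178--2203.

\bibitem{Tierney} L. Tierney (1994). Markov chains for exploring posterior distributions. \emph{Ann. Statist.} \textbf{22} 1701--1762.

\bibitem{V11} M. Vihola (2011). Can the adaptive Metropolis algorithm collapse without the covariance lower bound? \emph{Electron. J. Probab.} \textbf{16} 45--75.

\bibitem{V12} M. Vihola (2012). Robust adaptive Metropolis algorithm with coerced acceptance rate. \emph{Stat. Comput.} \textbf{22} 997--1008.

\bibitem{W} D. Williams (1991). \emph{Probability with Martingales}. Cambridge University Press, Cambridge.

\end{thebibliography}

\end{document}
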